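\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\mV}{\mathbb{V}}
\newcommand{\mW}{\mathbb{W}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fd}{\mathfrak{d}}

\begin{document}
\title[Fourier--Jacobi periods of higher index]{A local--global principle for Fourier--Jacobi periods of higher index on unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
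Let $\pi$ and $\sigma$ be tempered cuspidal automorphic representations of a unitary group. According to the Gan--Gross--Prasad conjecture, a central $L$-value obstructs the occurrence of $\sigma$ in the product of $\pi$ with one Weil representation. We prove that no global obstruction remains for two Weil representations: $\sigma$ occurs as soon as all local periods are non-zero. This holds in every rank and over every number field. Under an assumption at the archimedean places, we prove the same for any larger number of Weil representations.
\end{abstract}
\maketitle

\section{Introduction}
The conjectures of Gan, Gross and Prasad~\cite{GGP} describe the branching of automorphic representations in situations with local multiplicity one. A period is non-zero exactly when it is non-zero locally everywhere and a central $L$-value does not vanish. For unitary groups these conjectures are now theorems. Bessel periods were treated by Zhang~\cite{Zh} and in \cite{BPLZZ,BPCZ,BPC}, and for $(\U(2n),\U(1))$ by Furusawa and Morimoto~\cite{FM}, who identified the obstruction with that of a theta lift. Fourier--Jacobi periods were treated by Boisseau, Lu and Xue~\cite{BLX}.

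Here we go one step beyond these conjectures and insert several theta functions in the Fourier--Jacobi period. Local multiplicity one is then lost, and no Euler product is available to decide whether the period vanishes. We show that local conditions suffice for its non-vanishing. Thus the products of a single cuspidal representation with theta functions of rank two generate every tempered cusp form that the local periods allow.

\subsection*{Notation}
Let $E/F$ be a quadratic extension of number fields, with adele rings $\mA_E$ and $\mA$, and let $\chi_E$ be the associated quadratic character of $\mA^\times/F^\times$. For an algebraic group $H$ over $F$ we write $H_v=H(F_v)$ and $[H]=H(F)\backslash H(\mA)$. Cuspidal representations are irreducible and unitary, and they are called tempered if all their local components are. Vectors are smooth, and linear forms at archimedean places are continuous. A bar denotes the complex conjugate representation.

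\subsection{Weil representations}
Let $V$ be a non-degenerate skew-Hermitian space over $E$ of dimension $n\ge1$, and put $G=\U(V)$. A \emph{Weil datum} is a pair $\fd=(\psi,\mu)$, where $\psi$ is a non-trivial character of $\mA/F$ and $\mu$ is a character of $\mA_E^\times/E^\times$ extending $\chi_E$. It determines a Weil representation $\omega_\fd$ of $G(\mA)$ and theta functions $\theta_\phi$, $\phi\in\omega_\fd$, on $[G]$. The conjugate $\overline{\omega_\fd}$ belongs to the datum $(\psi^{-1},\mu^{-1})$.

Given arbitrary Weil data $\fd_1,\dots,\fd_r$, we put
\[
\Omega=\omega_{\fd_1}\otimes\cdots\otimes\omega_{\fd_r},\qquad
\theta_\Phi=\theta_{\phi_1}\cdots\theta_{\phi_r}\quad\text{for }\Phi=\phi_1\otimes\cdots\otimes\phi_r .
\]
The $\theta_\Phi$ are theta functions attached to a Hermitian space of rank $r$.

\subsection{Periods of index $r$}
Let $\pi$ and $\sigma$ be tempered cuspidal representations of $G(\mA)$.

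\begin{Definition}
The Fourier--Jacobi period of index $r$ is
\[
\mathcal P(\varphi,\Phi,\varphi')=\int_{[G]}\varphi(g)\,\theta_\Phi(g)\,\overline{\varphi'(g)}\,dg
\qquad(\varphi\in\pi,\ \Phi\in\Omega,\ \varphi'\in\sigma).
\]
The local period $\alpha(\pi_v,\Omega_v,\sigma_v)$ is the form in six vectors given by
\[
\int_{G_v}\langle\pi_v(g)x,x'\rangle\,\langle\Omega_v(g)\Phi,\Phi'\rangle\,\overline{\langle\sigma_v(g)y,y'\rangle}\,dg .
\]
\end{Definition}

Both integrals converge absolutely. The second is modelled on the local periods of Ichino and Ikeda~\cite{II}. Let $\mathcal A(\pi,\Omega)$ be the closed span in $L^2([G])$ of the products $\varphi\theta_\Phi$. Since $\sigma$ has multiplicity one, $\mathcal P\not\equiv0$ is equivalent to $\sigma\subset\mathcal A(\pi,\Omega)$.

We say that the data are \emph{unramified} at a non-split place $v$ if $v$ is finite, odd and unramified in $E$, the Weil data are unramified at $v$, and the representations have non-zero vectors fixed by the stabilizer $K_v$ of a self-dual lattice in $V_v$.

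\subsection{The local--global principle}
Our main result concerns index two.

\begin{theorem}\label{main}
Let $\pi$ and $\sigma$ be tempered cuspidal representations of $G(\mA)$, and let $r=2$. If $\alpha(\pi_v,\Omega_v,\sigma_v)\ne0$ for every place $v$, then $\mathcal P\not\equiv0$, that is, $\sigma\subset\mathcal A(\pi,\Omega)$.
\end{theorem}

\begin{Remark}
For $r=1$, under the same local hypothesis, $\mathcal P\not\equiv0$ is equivalent to the non-vanishing of a central Rankin--Selberg value~\cite{BLX}. So two is the first index at which such a theorem can hold. The local hypothesis is automatic at split places and at unramified places. Elsewhere it says that $\pi_v$ and $\sigma_v$ are joined by a chain of $r$ tempered Gan--Gross--Prasad pairs, which is a condition on $\varepsilon$-factors. See Lemma~\ref{local periods}.
\end{Remark}

Call a real place $v$ \emph{holomorphic} if $\pi_v$ is a holomorphic discrete series representation and each $\omega_{\fd_j,v}$ is a sum of lowest weight modules for the same complex structure. This is the situation for Hermitian modular forms and theta series of definite lattices.

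\begin{theorem}\label{higher}
Suppose that $F$ is totally real, that $E$ is totally imaginary, and that each real place $v$ is holomorphic or has $G_v$ compact. Then Theorem~\ref{main} holds for every $r\ge2$.
\end{theorem}

A non-zero global period forces $\Hom_{G_v}(\pi_v\otimes\Omega_v\otimes\overline{\sigma_v},\mC)\ne0$ at each place. In many cases this necessary condition is also sufficient.

\begin{corollary}\label{hasse}
In the situation of Theorem~\ref{main} or Theorem~\ref{higher}, suppose that each non-split place $v$ satisfies one of the following:
\begin{itemize}
\item the data are unramified at $v$;
\item $\pi_v$ or $\sigma_v$ is supercuspidal;
\item $G_v$ is compact, or $v$ is holomorphic.
\end{itemize}
Then $\mathcal P\not\equiv0$ if and only if $\Hom_{G_v}(\pi_v\otimes\Omega_v\otimes\overline{\sigma_v},\mC)\ne0$ for all $v$.
\end{corollary}

\begin{Remark}
Two points are left open. For $r\ge2$ we do not know whether a non-zero local $\Hom$ space always implies a non-zero local period. Also, we do not prove Theorem~\ref{higher} without its archimedean assumption, whose only purpose is to give the Ramanujan conjecture for an auxiliary representation.
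\end{Remark}

\begin{Remark}
Anandavardhanan and Prasad~\cite{AP} studied local--global questions for periods without multiplicity one in the case of $\mathrm{SL}_2$. A spectral expansion formally writes the period of index two as a sum of products of two periods of index one, so Theorem~\ref{main} is akin to a simultaneous non-vanishing theorem. For general linear groups, Tsuzuki~\cite{Ts} and Jana and Nunes~\cite{JN} obtained such theorems from the analogous expansion. Their arguments use Whittaker expansions, which are not available here.
\end{Remark}

The proof of Theorem~\ref{main} passes through a unitary group $\mG$ in $3n$ variables. We first construct one cuspidal representation of $\mG(\mA)$ whose Fourier--Jacobi periods with respect to $\pi$ and $\sigma$ are both non-zero. To do so we combine the two parameters into an endoscopic one and apply a variant of the Burger--Sarnak principle~\cite{BS}. The use of this principle to produce non-zero periods and central values goes back to Harris and Li~\cite{HL}, Prasad~\cite{Pr} and Zhang~\cite{Zh}. We then unfold a relative trace formula in the style of Jacquet, with a different Fourier--Jacobi period on each side. Every term from the big Bruhat cell is an integral of periods of index two. A supercuspidal test function of large depth removes the other cells.

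\subsection{Organization of the paper}
Section~\ref{s:setup} states the known results that we use. Section~\ref{s:local} contains the local arguments. The cusp form on $\mG$ is constructed in Section~\ref{s:construction}. The unfolding and the proofs of the main results are in Section~\ref{s:proof}.

\section{Set up}\label{s:setup}
\subsection{Parameters and packets}\label{ss:packets}
We use the endoscopic classification \cite{Mok,KMSW,CZ}. The auxiliary results on which it depends are supplied in the preprints \cite{AGIKMS,HD}.

Fix a non-trivial character $\psi^E$ of $\mA_E/(E+\mA)$. Let $\mathbb H$ be the hyperbolic plane. Fix skew-Hermitian spaces $W_m^+$ of dimension $m$ and maximal Witt index, with $W_{m+2}^+=W_m^+\oplus\mathbb H$, and compatible global Whittaker data for their unitary groups.

Let $v$ be non-split. A parameter $T$ of dimension $m$ is a conjugate self-dual representation of sign $(-1)^{m-1}$ of the Weil--Deligne group of $E_v$. For a conjugate self-dual representation $A$ of a given sign, let $I(A)$ be the set of its irreducible constituents that are conjugate self-dual of that sign. The remaining constituents add up to a representation $C\oplus{}^cC^\vee$. The representations with parameter $T$, taken over all skew-Hermitian spaces of dimension $m$, correspond bijectively to the functions $\eta\colon I(T)\to\{\pm1\}$. We call $\eta$ the \emph{label}. It determines the space. If $A\subset T$ is conjugate self-dual of the same sign, $\eta(A)$ denotes the product of the $\eta(a)$, $a\in I(A)$, taken with multiplicities.

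For $A$ and $B$ of opposite signs, put
\[
\varepsilon_v(A,B)=\varepsilon(\tfrac12,A\otimes B,\psi_v^E)\in\{\pm1\}.
\]
This is bimultiplicative, and summands $C\oplus{}^cC^\vee$ contribute $1$ \cite[Section~5]{GGP}. At split places the packets are singletons.

A generic global parameter is an isobaric sum $\Pi=\boxplus_j\Pi_j$ of distinct cuspidal representations that are conjugate self-dual of sign $(-1)^{m-1}$, where $m=\dim\Pi$. Let $(\eta_v)$ be labels for the $\Pi_v$, almost all trivial. The multiplicity formula says that the corresponding local spaces come from a global space, and the corresponding representation lies in its discrete spectrum, if and only if
\begin{equation}\label{AMF}
\prod_{v\text{ non-split}}\eta_v(\Pi_{j,v})=1\qquad\text{for all }j .
\end{equation}
These representations have multiplicity one and exhaust the near equivalence class. If they are tempered they are cuspidal~\cite{Wa}.

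A tempered cuspidal representation has a generic parameter. At a split place, the component of any discrete automorphic representation is the one attached to the localization of its Arthur parameter. In particular, a representation which is supercuspidal at a split finite place has a generic parameter with a single cuspidal summand.

\subsection{The Gan--Gross--Prasad theorems}\label{ss:ggp}
Let $W$ be skew-Hermitian of dimension $m$, and write $W\oplus\mathbb H^\ell=X\oplus W\oplus X^*$ with $X$ and $X^*$ totally isotropic. The stabilizer of $X$ is $(\GL(X)\times\U(W))\ltimes N$. Let $U_X$ be a maximal unipotent subgroup of $\GL(X)$, and put
\[
J=(U_X\times\U(W))\ltimes N .
\]
A Weil datum $\fd=(\psi,\mu)$ determines a representation $\nu_\fd$ of $J(\mA)$ extending $\omega_\fd$, and the theta functions extend to $[J]$ \cite[Section~1.1]{BLX}. Representations and functions on $\U(W)$ are pulled back to $J$.

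Let $\tau$ and $\pi$ be representations of $\U(W\oplus\mathbb H^\ell)$ and $\U(W)$. Locally, we call $(\tau_v,\pi_v)$ \emph{$\fd$-distinguished} if $\Hom_{J_v}(\tau_v\otimes\overline{\pi_v}\otimes\overline{\nu_{\fd,v}},\mC)\neq0$. Globally, a cuspidal pair $(\tau,\pi)$ is \emph{$\fd$-distinguished} if
\[
\int_{[J]}\xi(j)\,\overline{\varphi(j)\theta_\phi(j)}\,dj\ne0\qquad\text{for some }\xi\in\tau,\ \varphi\in\pi,\ \phi\in\nu_\fd .
\]
If $\Pi$ is a parameter of dimension $m$, we put $\Lambda=\Pi^\vee\otimes\mu^{-1}$ and identify $I(\Pi_v)$ with $I(\Lambda_v)$.

\begin{theorem}[Gan--Ichino \cite{GI}, Xue \cite{X2}]\label{localGGP}
There are $c,c'\in F^\times$, depending only on $\fd$ and the parity of $m$, with the following property. Let $v$ be non-split, and let $T_v$ and $\Pi_v$ be generic parameters of dimensions $m+2\ell$ and $m$. As $W_v$ varies, exactly one pair with these parameters is $\fd$-distinguished. Its labels are
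\begin{equation}\label{recipe}
\eta_{\tau_v}(b)=\varepsilon_v(\Lambda_v,b)\,\chi_{E,v}(c)^{\dim b},\qquad
\eta_{\pi_v}(a)=\varepsilon_v(a,T_v)\,\chi_{E,v}(c')^{\dim a}
\end{equation}
for $b\in I(T_v)$ and $a\in I(\Lambda_v)$.
\end{theorem}

This is the recipe of \cite[Section~17]{GGP}, which is the same for all $\ell$. The constants account for our choice of $\psi^E$ and of Whittaker data, and for the passage from $\overline{\pi_v}$ to $\pi_v$. Their values will not matter.

\begin{theorem}[Theorems 1.1 and 1.3 in \cite{BLX}]\label{globalGGP}
\leavevmode
\begin{enumerate}
\item Let $T$ and $\Pi$ be generic global parameters of dimensions $m+2\ell$ and $m$. The completed value $L(\frac12,T\times\Lambda)$ is non-zero if and only if, for some $W$, there is a $\fd$-distinguished cuspidal pair with these parameters.
\item Let $\ell=0$, let $v$ be any place, and let $\tau_v,\pi_v$ be tempered. Then $(\tau_v,\pi_v)$ is $\fd$-distinguished if and only if $\alpha(\pi_v,\omega_{\fd,v},\tau_v)\ne0$.
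\end{enumerate}
\end{theorem}

Part (2), in this equal rank case, is due to Xue~\cite{X1}.

\section{Local results}\label{s:local}
In this section we fix a place and drop it from the notation. Unitary duals carry the Fell topology.

\subsection{Local periods}
Let $H$ be a local unitary group. The letters $\pi,\rho,\sigma$ denote irreducible tempered representations of $H$, and $\Omega,\Omega',\Omega''$ denote non-empty tensor products of Weil representations.

\begin{lemma}\label{local periods}
\leavevmode
\begin{enumerate}
\item $\alpha(\pi,\Omega'\otimes\Omega'',\sigma)\ne0$ if and only if there is $\rho$ with $\alpha(\pi,\Omega',\rho)\ne0$ and $\alpha(\rho,\Omega'',\sigma)\ne0$.
\item The $\rho$ with $\alpha(\pi,\Omega,\rho)\ne0$ form an open subset of the tempered dual, and each is weakly contained in $\pi\otimes\Omega$.
\item $\alpha(\pi,\Omega,\sigma)\ne0$ if the place is split or the data are unramified.
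\end{enumerate}
\end{lemma}

\begin{proof}
Matrix coefficients of $\pi$ are bounded by a multiple of Harish-Chandra's function $\Xi$. Those of $\Omega$ are $O(\|g\|^{-\epsilon})$ for some $\epsilon>0$. Hence the span $\mathcal C(\pi,\Omega)$ of the functions
\[
f(g)=\overline{\langle\pi(g)x,x'\rangle\langle\Omega(g)\Phi,\Phi'\rangle}
\]
lies in the Harish-Chandra Schwartz space, and so in $L^2(H)$ and in the reduced $C^*$-algebra $C_r^*(H)$. It is stable under left and right translation. By definition, $\alpha(\pi,\Omega,\rho)\ne0$ means that $\rho(f)\neq0$ for some $f\in\mathcal C(\pi,\Omega)$. Conjugation shows that this is also equivalent to $\alpha(\rho,\overline\Omega,\pi)\ne0$.

(1) The first condition says that $\mathcal C(\pi,\Omega')$ and $\mathcal C(\sigma,\overline{\Omega''})$ are not orthogonal in $L^2(H)$. If $f$ and $f'$ in these spaces have non-zero inner product, the Plancherel formula gives $\rho$ with $\rho(f)\ne0$ and $\rho(f')\ne0$. If instead the spaces are orthogonal, then all convolutions $f*f'^*$ vanish. Translating $f$ gives $\rho(f)\rho(g)\rho(f')^*=0$ for all $g$. By irreducibility, $\rho(f)=0$ or $\rho(f')=0$.

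(2) Openness follows from the lower semicontinuity of $\rho\mapsto\|\rho(f)\|$. Let $f$ be as displayed, with $\rho(f)\ne0$, and let $h\in C^*(H)$ annihilate $\pi\otimes\Omega$. Left convolution by $h$ replaces $x'\otimes\Phi'$ by its image under $h$. So $h*f=0$ and $\rho(h)\rho(f)=0$. These $h$ form a two-sided ideal and $\rho$ is irreducible, so $\rho(h)=0$.

(3) By (1) we may assume that $\Omega$ is a single Weil representation. At a split place all tempered representations are generic, and the Rankin--Selberg integrals \cite{JPSS,Ja} give a non-zero invariant form. Then Theorem~\ref{globalGGP}(2) applies. For unramified data, the period of the spherical vectors is a non-zero ratio of local $L$-values~\cite{X1}.
\end{proof}

\subsection{Parameters of nearby representations}
Suppose that the place is non-split. Call a parameter \emph{unitary generic} if it belongs to a unitary generic representation of $\GL_m(E)$. Localizations of generic global parameters have this property.

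\begin{lemma}\label{nearby}
Let $\tau^0$ be tempered with parameter $T^0$. There is a neighborhood of $\tau^0$ in the unitary dual in which every representation with a unitary generic parameter $T$ satisfies $I(T)\subset I(T^0)$.
\end{lemma}

\begin{proof}
Suppose first that the place is real, and write $T=\bigoplus_j z^{p_j}\bar z^{q_j}$. The multiset $\{p_j\}$ is the infinitesimal character, which is continuous on the unitary dual. The elements of $I(T)$ are characters $(z/\bar z)^p$ with $p\in\frac{m-1}2+\mathbb Z$. In a small neighborhood, such a $p$ must be an entry of the infinitesimal character of $T^0$. Since $T^0$ is tempered, the constituent with this entry is $(z/\bar z)^p$.

Now let the place be finite. Write $S_d$ for the irreducible representation of $\mathrm{SL}_2(\mC)$ of dimension $d$, with $S_0=0$, and put
\[
T_{\rm ss}(x)=T\bigl(x,\operatorname{diag}(|x|^{1/2},|x|^{-1/2})\bigr).
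\]
The formation of $T_{\rm ss}$ is compatible with parabolic induction \cite{MT,Moe}, and the cuspidal support is continuous on the unitary dual. Hence $T_{\rm ss}$ varies continuously.

If the lemma fails, there are $\tau_k\to\tau^0$ with unitary generic parameters $T_k$ and with $b_k\in I(T_k)\setminus I(T^0)$. After passing to a subsequence, the irreducible constituents of $T_k$ are unramified twists of fixed representations, and the twists converge. An irreducible representation has finitely many conjugate self-dual unramified twists, so we may also assume that $b_k=b$ is constant.

The non-tempered constituents of $T_k$ come in pairs $\varrho|\cdot|^{\pm s}\otimes S_d$ with $\varrho$ unitary and $0<s<\frac12$. All exponents of $T^0_{\rm ss}$ lie in $\frac12\mathbb Z$, so each $s$ tends to $0$ or $\frac12$. The limit of $T_k$ therefore has the form
\[
T'\oplus\bigoplus_j\varrho_j\otimes S_{d_j}\otimes\bigl(|\cdot|^{1/2}\oplus|\cdot|^{-1/2}\bigr),
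\]
with $T'$ tempered and $b\subset T'$. This has the same semisimplification as the tempered representation $T'\oplus\bigoplus_j\varrho_j\otimes(S_{d_j+1}\oplus S_{d_j-1})$. A tempered representation is determined by its semisimplification, so the latter is $T^0$. Thus $b\in I(T^0)$, a contradiction.
\end{proof}

\subsection{A supercuspidal representation adapted to the big cell}\label{ss:sc}
Let $k$ be a $p$-adic field with uniformizer $\varpi$. Let $M=n+2\ell$ with $\ell\ge1$, and let $L/k$ be the unramified extension of degree $M$. We identify $\GL_M(k)$ with $\operatorname{Aut}_k(L)$. The groups $K(e)=1+\varpi^e\operatorname{End}(\mathcal O_L)$, $e\ge1$, are normalized by $L^\times$.

Fix subspaces $A\subset B\subset L$ with $\dim A=\operatorname{codim}B=\ell$. The big cell for their stabilizer is
\[
\mathcal B=\{g\in\GL_M(k)\colon gA\cap B=0,\ gB\cap A=0\}.
\]

\begin{lemma}\label{bigcell}
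There is $e\ge1$ such that, for all $g_1,g_2\in\GL_M(k)$, some $t\in L^\times$ satisfies $g_1K(e)\,t\,g_2^{-1}\subset\mathcal B$.
\end{lemma}

\begin{proof}
We first show that, for any subspaces $A',B'\subset L$ of complementary dimensions, $tA'\cap B'=0$ for all $t$ in a non-empty Zariski open subset of the $k$-space $L$. Let $a_1,\dots,a_d$ be a basis of $A'$. Let $b_1,\dots,b_d$ be a basis of the orthogonal complement of $B'$ for the trace form, and put $\Gamma=\operatorname{Gal}(L/k)$. The condition is the non-vanishing of
\begin{equation}\label{CB}
\det\bigl(\operatorname{Tr}(ta_ib_j)\bigr)=\sum_{I\subset\Gamma,\ |I|=d}\det(\gamma a_i)_{\gamma\in I}\,\det(\gamma b_j)_{\gamma\in I}\prod_{\gamma\in I}\gamma(t).
\end{equation}
The sets $I$ for which the first minor is non-zero are the bases of a matroid on $\Gamma$, and likewise for the second minor. Both matroids are invariant under translation by $\Gamma$. The translates of a basis meet a subset $Y\subset\Gamma$ in $d|Y|/M$ elements on average. Hence the rank functions satisfy
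\[
r_1(Y)+r_2(\Gamma\setminus Y)\ge d\qquad\text{for all }Y .
\]
By the matroid intersection theorem~\cite{Ed}, this inequality guarantees a common basis. The functions $\gamma(t)$ are algebraically independent, so \eqref{CB} is a non-zero polynomial.

Now put $(A_i,B_i)=g_i^{-1}(A,B)$. By what we have just shown, some $t\in L^\times$ satisfies both $tA_2\cap B_1=0$ and $tB_2\cap A_1=0$. These conditions persist when the two flags are moved slightly and $t$ is replaced by an element of $K(e)t$ with $e$ large. The space of pairs of flags is compact, so one value of $e$ works for all pairs.
\end{proof}

Fix such an $e$. Let $\psi_k$ be a character of $k$ with conductor $\mathcal O_k$, and let $\beta\in\mathcal O_L$ generate the residue field extension. Define a character of $K(e)$ by
\[
\lambda(1+x)=\psi_k\bigl(\varpi^{-2e}\operatorname{tr}(\beta x)\bigr).
\]
We recall the simplest case of Howe's construction~\cite{Ho}. The elements that intertwine $\lambda$ are those of $L^\times K(e)$. Extend $\lambda$ to a unitary character of this group, and let $\tau_\lambda$ be the compactly induced representation of $\GL_M(k)$. It is irreducible and supercuspidal. We shall use two further properties.
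\begin{enumerate}
\item[(S1)] In every unramified twist of $\tau_\lambda$, the $(K(e),\lambda)$-eigenspace is a line, and it is stable under $L^\times$.
\item[(S2)] The character $\lambda$ is non-trivial on the intersection of $K(e)$ with the unipotent radical of any proper parabolic subgroup.
\end{enumerate}
The first follows from Mackey's formula. The second holds because the reduction of $\beta$ preserves no proper non-zero subspace.

\section{A cusp form with two prescribed Fourier--Jacobi periods}\label{s:construction}
\subsection{A Burger--Sarnak principle for theta functions}

\begin{lemma}\label{BS}
Let $H=\U(W)$, let $\pi$ be a tempered cuspidal representation of $H(\mA)$, and let $\Omega$ be a product of $r\ge1$ Weil representations. Let $\Sigma$ be a finite set of places which contains a split finite place $u$ and all non-split places where the data are not unramified. For $v\in\Sigma$ let $\rho_v^0$ be tempered with $\alpha(\pi_v,\Omega_v,\rho_v^0)\ne0$, and let $\mathcal N_v$ be a neighborhood of $\rho^0_v$. Suppose that $\rho_u^0$ is supercuspidal.

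Then there is a cuspidal $\rho\subset\mathcal A(\pi,\Omega)$ such that $\rho_v\in\mathcal N_v$ for $v\in\Sigma$, $\rho_u$ is an unramified twist of $\rho_u^0$, and $\rho_v$ is $K_v$-spherical at every non-split $v\notin\Sigma$.
\end{lemma}

\begin{proof}
Let $K$ be the product of the $K_v$ over the non-split $v\notin\Sigma$. Take $K$-fixed pure tensors $\varphi\in\pi$ and $\Phi\in\Omega$. The representation $\Omega$ and its theta functions extend to the Heisenberg group of a symplectic $F$-space $\mW\simeq W^r$. With the usual normalizations,
\[
\int_{[\mW]}\theta_\Phi(xgh)\,\overline{\theta_\Phi(xg)}\,dx=\langle\Omega(h)\Phi,\Phi\rangle\qquad(g,h\in H(\mA)).
\]
Choose a split finite place $u'\notin\Sigma$ and increasing lattices $\mathcal L_k$ which exhaust $\mW(F_{u'})$. For $y\in\mW(F_{u'})$ put $\xi_y=\varphi\,\theta_{\Omega(y)\Phi}\in\mathcal A(\pi,\Omega)^K$. If $h\in H(F_\Sigma)$, then
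\[
\xi_y(gh)\overline{\xi_y(g)}=\varphi(gh)\overline{\varphi(g)}\;\theta_\Phi(xgh)\overline{\theta_\Phi(xg)},\qquad x=gyg^{-1}.
\]
Since $\mW(F_{u'})$ is dense in $[\mW]$, the subgroups $g\mathcal L_kg^{-1}$ equidistribute in $[\mW]$ for each $g$. Moreover $\varphi$ decays rapidly, while $\sup_x|\theta_\Phi(xg)|$ has moderate growth. Writing $R$ for right translation, dominated convergence gives
\[
\lim_{k\to\infty}\frac1{\operatorname{vol}\mathcal L_k}\int_{\mathcal L_k}\langle R(h)\xi_y,\xi_y\rangle\,dy=\langle\pi(h)\varphi,\varphi\rangle\,\langle\Omega(h)\Phi,\Phi\rangle .
\]
It follows that $\pi_\Sigma\otimes\Omega_\Sigma$ is weakly contained in $\mathcal A(\pi,\Omega)^K$. By Lemma~\ref{local periods}(2), so is $\rho_\Sigma^0=\bigotimes_{v\in\Sigma}\rho_v^0$.

Let $\mathcal A'$ be the part of $\mathcal A(\pi,\Omega)$ belonging to the Bernstein component of $\rho_u^0$. This component is open and closed in the dual, so $\rho^0_\Sigma$ is weakly contained in $(\mathcal A')^K$. The space $\mathcal A'$ is cuspidal, and hence it is a Hilbert sum of irreducible representations. One of these has a $K$-fixed vector and has its $\Sigma$-component in $\prod_v\mathcal N_v$.
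\end{proof}

\subsection{The construction}
From now on we put
\[
\ell=n,\qquad M=3n,\qquad \mV=V\oplus\mathbb H^n,\qquad \mG=\U(\mV).
\]
We fix a split finite place $u$ and identify $\mG_u$ with $\GL_M(F_u)$. The stabilizer of $X$ becomes the stabilizer of a flag $A\subset B$ as in Section~\ref{ss:sc}. Let $e$, $\lambda$ and $\tau_\lambda$ be as there.

\begin{proposition}\label{two periods}
Let $\pi_1,\pi_2$ be tempered cuspidal representations of $G(\mA)$, and let $\fd_1,\fd_2$ be Weil data. Suppose that $\alpha(\pi_{1,v},\omega_{\fd_1,v}\otimes\overline{\omega_{\fd_2,v}},\pi_{2,v})\ne0$ for all $v$. Then there is a cuspidal representation $\tau$ of $\mG(\mA)$ such that $(\tau,\pi_i)$ is $\fd_i$-distinguished for $i=1,2$, and $\tau_u$ is an unramified twist of $\tau_\lambda$.
\end{proposition}

\begin{proof}
Write $\fd_i=(\psi_i,\mu_i)$, let $\Pi_i$ be the parameter of $\pi_i$, and put $\Lambda_i=\Pi_i^\vee\otimes\mu_i^{-1}$. Both $\Lambda_i$ have sign $(-1)^M$. Let $c_i,c_i'$ be the constants of Theorem~\ref{localGGP} for $\fd_i$.

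Choose a finite set $S$ of places, containing those above $2$ and $\infty$, outside which these constants are units and all the data, including those fixed in Section~\ref{ss:packets}, are unramified. At a non-split $v\notin S$, the $K_v$-spherical representations are those with unramified parameter and trivial label. Choose an inert place $w\notin S$. Let $\Sigma_0$ consist of $w$ and the non-split places in $S$.

\smallskip
\noindent\emph{Step 1: for each $v\in\Sigma_0$ there is a tempered representation $\tau^0_v$ of $\mG_v$ such that $(\tau_v^0,\pi_{i,v})$ is $\fd_i$-distinguished for both $i$.} We denote its parameter by $T_v^0$.

Let $v\ne w$. By Lemma~\ref{local periods}(1), there is a tempered representation $\rho_v$ of $G_v$ such that $(\rho_v,\pi_{i,v})$ is $\fd_i$-distinguished for both $i$. Take a unitary character $\chi$ of $E_v^\times$ which is not conjugate self-dual. Form $T_v^0$ by adding $n$ copies of $\chi\oplus{}^c\chi^{-1}$ to the parameter of $\rho_v$. This changes neither the set $I$ nor the signs in \eqref{recipe}. So the representation $\tau_v^0$ with the label of $\rho_v$ has the required property.

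Now consider $w$. Let $\beta_0$ and $\kappa_0$ be the unramified conjugate self-dual characters of $E_w^\times$ of signs $(-1)^{M-1}$ and $(-1)^M$. Their product is the unramified quadratic character. A character $\gamma$ of $E_w^\times/F_w^\times$ has $\varepsilon(\frac12,\gamma,\psi_w^E)=1$ \cite[Section~5]{GGP}. If $f(\gamma)$ is its conductor exponent, the formula for unramified twists gives
\[
\varepsilon(\tfrac12,\beta_0\kappa_0\gamma,\psi^E_w)=(-1)^{f(\gamma)} .
\]
Choose such characters $\gamma_1,\gamma_2,\gamma_3$ with $f(\gamma_j)=j$, and put
\[
T_w^0=\beta_0^{\oplus(M-1)}\oplus\beta_0\gamma_2 .
\]
We have $I(\Lambda_{i,w})\subset\{\kappa_0\}$, and $\varepsilon_w(\kappa_0,b)=1$ for both $b\in I(T_w^0)$. Hence all signs in \eqref{recipe} are $1$, and we take $\tau_w^0$ with the trivial label. We also record that
\begin{equation}\label{both signs}
\varepsilon_w(\kappa_0\gamma_1,T_w^0)=(-1)^{M-1},\qquad \varepsilon_w(\kappa_0\gamma_3,T_w^0)=(-1)^M .
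\end{equation}

\smallskip
\noindent\emph{Step 2: an endoscopic representation.}
Let $\Theta$ be a cuspidal summand of $\Lambda_i$. The label of $\pi_{i,v}$ is given by \eqref{recipe} with $T_v^0$ for $v\in\Sigma_0$, and it is trivial at the other non-split places. Also $\prod_{v\in\Sigma_0}\chi_{E,v}(c_i')=1$. Thus \eqref{AMF} for $\pi_i$ says that
\begin{equation}\label{product}
\prod_{v\in\Sigma_0}\varepsilon_v(\Theta_v,T_v^0)=1 .
\end{equation}

We need additional summands with this property. The compact group $\prod E_v^\times/F_v^\times$, taken over all non-split $v$, embeds in $\mA_E^\times/E^\times\mA^\times$ with infinite index. For $j\in\{1,3\}$ there are therefore infinitely many characters $\gamma$ of the latter group with $\gamma_w=\gamma_j$ and $\gamma_v=1$ at all other non-split places. The characters $\Theta=\mu_1^M\gamma$ have sign $(-1)^M$, and $\Theta_w=\kappa_0\gamma_j$. By \eqref{both signs}, they satisfy \eqref{product} for one of the two choices of $j$.

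Let $\Lambda_0$ be the sum of the cuspidal summands of $\Lambda_1$ and $\Lambda_2$, each taken once, together with enough further distinct characters of this kind to reach dimension $M$. Define the generic parameter $\Pi_0$ by $\Lambda_0=\Pi_0^\vee\otimes\mu_1^{-1}$. It is tempered everywhere, and it is unramified at the non-split places outside $\Sigma_0$.

For $v\in\Sigma_0$, let $(\rho_v^0,\pi_{0,v})$ be the $\fd_1$-distinguished pair with parameters $(T_v^0,\Pi_{0,v})$, both of dimension $M$. At the other non-split places give $\pi_{0,v}$ the trivial label. By \eqref{recipe} and \eqref{product}, these labels satisfy \eqref{AMF}. We obtain a skew-Hermitian space $\mV_0$ of dimension $M$ and a tempered cuspidal representation $\pi_0$ of $\U(\mV_0)(\mA)$ with these components.

\smallskip
\noindent\emph{Step 3: non-zero central values.}
Put $\rho_u^0=\tau_\lambda$ and $\Sigma=\Sigma_0\cup\{u\}$. By Theorem~\ref{globalGGP}(2) and Lemma~\ref{local periods}(3), we may apply Lemma~\ref{BS} to $\pi_0$ and $\omega_{\fd_1}$. At the places in $\Sigma_0$ we use the neighborhoods given by Lemma~\ref{nearby}.

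We obtain a cuspidal $\rho$ such that $(\rho,\pi_0)$ is $\fd_1$-distinguished. Since $\rho_u$ is supercuspidal, the parameter $T$ of $\rho$ is a cuspidal representation of $\GL_M(\mA_E)$. It is unramified at the non-split places outside $\Sigma_0$. For $v\in\Sigma_0$ we have
\begin{equation}\label{compare}
I(T_v)\subset I(T_v^0),\qquad \varepsilon_v(a,T_v)=\varepsilon_v(a,T_v^0)\quad\text{for all }a\in I(\Lambda_{0,v}).
\end{equation}
The equality holds because \eqref{recipe} computes the label of $\pi_{0,v}$ from either parameter.

Theorem~\ref{globalGGP}(1) gives $L(\frac12,T\times\Lambda_0)\ne0$. The factors $L(s,T\times\Theta)$ are holomorphic at $\frac12$, so none of them vanishes there. Hence $L(\frac12,T\times\Lambda_i)\ne0$ for $i=1,2$.

\smallskip
\noindent\emph{Step 4: identification of the distinguished pairs.}
By the converse direction of Theorem~\ref{globalGGP}(1), there is for each $i$ a $\fd_i$-distinguished cuspidal pair $(\tau_i,\pi_i')$ with parameters $(T,\Pi_i)$, on some spaces $V_i\oplus\mathbb H^n\supset V_i$. Its labels are given by \eqref{recipe}.

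Let $v\in\Sigma_0$. Since $I(\Lambda_{i,v})\subset I(\Lambda_{0,v})$, Step 1 and \eqref{compare} show that $\pi'_{i,v}$ has the label of $\pi_{i,v}$. For $b\in I(T_v)\subset I(T_v^0)$, Step 1 also gives
\[
\eta_{\tau_{i,v}}(b)=\varepsilon_v(\Lambda_{i,v},b)\,\chi_{E,v}(c_i)^{\dim b}=\eta_{\tau_v^0}(b),
\]
which does not depend on $i$. At the other non-split places everything is unramified, so all labels are trivial. At split places the parameters determine the representations.

The Hasse principle for skew-Hermitian spaces gives $V_i\simeq V$. By multiplicity one, $\pi_i'=\pi_i$ and $\tau_1=\tau_2$. This common representation is $\tau$, and $\tau_u\simeq\rho_u$.
\end{proof}

\section{Proof of Theorem~\ref{main} and Theorem~\ref{higher}}\label{s:proof}
\subsection{Proof of Theorem~\ref{main}}
Put $\pi_1=\pi$ and $\pi_2=\sigma$. After replacing the second Weil datum by its conjugate, we may write $\Omega=\omega_{\fd_1}\otimes\overline{\omega_{\fd_2}}$. Let $\tau$ be given by Proposition~\ref{two periods}, and let $J\subset\mG$ be as in Section~\ref{ss:ggp}. Choose $\varphi_i\in\pi_i$ and $\phi_i\in\nu_{\fd_i}$ such that, with $F_i=\varphi_i\theta_{\phi_i}$, the functional
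\[
\mathcal P_i(\xi)=\int_{[J]}\xi(j)\overline{F_i(j)}\,dj
\]
is non-zero on $\tau$.

For $f\in C_c^\infty(\mG(\mA))$ put $K_f(x,y)=\sum_{\gamma\in\mG(F)}f(x^{-1}\gamma y)$ and
\[
\Psi_i(f)(x)=\int_{[J]}K_f(x,y)F_i(y)\,dy,\qquad
\mathcal I(f)=\int_{[J]}\int_{[J]}K_f(x,y)\overline{F_1(x)}F_2(y)\,dx\,dy .
\]
The kernel $K_{|f|}(x,y)$ has moderate growth in $y$, uniformly in $x$, and $F_i$ decays rapidly. Therefore $\Psi_i(f)$ is bounded, and these integrals converge absolutely, even with $f$ replaced by $|f|$. In particular $\Psi_i(f)\in L^2([\mG])$, and
\begin{equation}\label{inner}
\langle\xi,\Psi_i(f)\rangle=\mathcal P_i(R(f^*)\xi),\qquad
\langle\Psi_2(f_2),\Psi_1(f_1)\rangle=\mathcal I(f_1^**f_2).
\end{equation}

Let $w_0\in\mG(F)$ interchange $X$ and $X^*$ and act trivially on $V$. The big cell is the open subvariety
\[
\mathbb B=N\,w_0\,\GL(X)\,G\,N\subset\mG,
\]
in which the factorization is unique. It is stable under $J$ on both sides, and $\mathbb B(F_u)$ is the set $\mathcal B$ of Section~\ref{ss:sc}. The theorem follows from the next two propositions.

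\begin{proposition}\label{spectral}
There is $f=f_u\otimes f^u$ with $\operatorname{supp}f_u\subset\mathcal B$ and $\mathcal I(f)\ne0$.
\end{proposition}

\begin{proof}
Let $\tau^\lambda$ be the $(K(e),\lambda)$-eigenspace of $\tau$. By (S1), it is irreducible under $\mG(\mA^u)$ and stable under $L^\times$. Its translates under $\mG_u$ span $\tau$. Hence there are $g_1,g_2\in\mG_u$ such that $\mathcal P_i$ is non-zero on $R(g_i)\tau^\lambda$. This property is unchanged when $g_2$ is multiplied on the right by an element of $L^\times$. By Lemma~\ref{bigcell}, we may therefore assume that
\begin{equation}\label{support}
g_1K(e)g_2^{-1}\subset\mathcal B .
\end{equation}

Let $e_\lambda$ be the idempotent of $(K(e),\lambda)$, and put $f_{i,u}=e_\lambda*\delta_{g_i^{-1}}$. Let $\mathcal H_i$ be the closed span of the $\Psi_i(f_{i,u}\otimes f^u)$, as $f^u$ ranges over $C_c^\infty(\mG(\mA^u))$. This space is stable under $\mG(\mA^u)$. It consists of $(K(e),\lambda)$-eigenfunctions, and these are cuspidal by (S2).

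The parameter of $\tau$ is generic and $u$ is split. So any cuspidal representation which agrees with $\tau$ away from $u$ is equal to $\tau$. In other words, $\tau$ is an isotypic component of the cuspidal spectrum for $\mG(\mA^u)$. The orthogonal projection onto $\tau$ thus preserves $\mathcal H_i$.

By \eqref{inner} and the choice of $g_i$, with $f^u$ an approximate identity, the projection of $\mathcal H_i$ is non-zero. It lies in $\tau^\lambda$, so irreducibility gives $\tau^\lambda\subset\mathcal H_i$. Consequently $\mathcal H_1$ and $\mathcal H_2$ are not orthogonal. By \eqref{inner} again, $\mathcal I(f_1^**f_2)\neq0$ for some $f_i=f_{i,u}\otimes f_i^u$. The component at $u$ of $f_1^**f_2$ is $\delta_{g_1}*e_\lambda*\delta_{g_2^{-1}}$, and it is supported in $\mathcal B$ by \eqref{support}.
\end{proof}

\begin{proposition}\label{geometric}
If $\mathcal P\equiv0$, then $\mathcal I(f)=0$ for every $f=f_u\otimes f^u$ with $\operatorname{supp}f_u\subset\mathcal B$.
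\end{proposition}

\begin{proof}
Only the elements $\gamma\in\mathbb B(F)$ contribute. Write them uniquely as $\gamma=n_1w_0az$ with $n_1\in N(F)$, $a\in\GL(X)(F)$ and $z\in(GN)(F)$. We unfold the sum over $n_1$ against the variable $x$, and the sum over $z$ against $y$. If $D$ is a fundamental domain for $[U_X]$, then $\mathcal I(f)$ becomes
\[
\sum_a\int_{D^2}\int_{[G]}\int_{N(\mA)}\int_{(GN)(\mA)}
f\bigl(u_1^{-1}n_1^{-1}g^{-1}w_0azu_2\bigr)\,\overline{F_1(gn_1u_1)}\,F_2(zu_2)\,dz\,dn_1\,dg\,du_1\,du_2 .
\]
Replace $z$ by $gz$. Since $G$ commutes with $w_0a$, the argument of $f$ no longer involves $g$. By absolute convergence we may integrate over $g$ first. This inner integral is
\[
\int_{[G]}\overline{F_1(gj_1)}\,F_2(gj_2)\,dg,\qquad j_1=n_1u_1,\quad j_2=zu_2 .
\]
The function $g\mapsto F_i(gj_i)$ is the product of the cusp form $\pi_i(j_i)\varphi_i$ and the theta function of $\nu_{\fd_i}(j_i)\phi_i$. Hence the inner integral is the complex conjugate of a value of $\mathcal P$, and it vanishes.
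\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{Proof of Theorem~\ref{higher}}
We begin with an observation about a holomorphic place $v$. Let $\Omega'_v$ be a product of some of the $\omega_{\fd_j,v}$. A central element of the Lie algebra of a maximal compact subgroup acts on $\pi_v\otimes\Omega_v'$ with half-bounded spectrum and finite multiplicities. So this representation is admissible, and it is a direct sum of irreducible ones. They are square-integrable because $\pi_v$ is. Consequently:
\begin{enumerate}
\item[(H)] every irreducible unitary $\rho_v$ with $\Hom_{G_v}(\pi_v\otimes\Omega_v'\otimes\overline{\rho_v},\mC)\ne0$ is a discrete series representation and a direct summand of $\pi_v\otimes\Omega'_v$.
\end{enumerate}

Let $r\ge3$, and write $\Omega=\Omega'\otimes\Omega''$, where $\Omega''$ is the product of the last two factors. Let $\Sigma$ consist of a split finite place $u$ and the non-split places where the data are not unramified. For non-split $v\in\Sigma$, Lemma~\ref{local periods}(1) gives a tempered $\rho_v^0$ with
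\[
\alpha(\pi_v,\Omega_v',\rho_v^0)\ne0,\qquad\alpha(\rho_v^0,\Omega_v'',\sigma_v)\ne0 .
\]
By Lemma~\ref{local periods}(2), applied to $\sigma_v$ and $\overline{\Omega_v''}$, the second condition holds for all tempered representations in some neighborhood $\mathcal N_v$ of $\rho_v^0$. Let $\rho_u^0$ be any unitary supercuspidal representation.

Lemma~\ref{BS} now gives a cuspidal $\rho\subset\mathcal A(\pi,\Omega')$. Its parameter is cuspidal. Its archimedean components are discrete series representations, by compactness or by (H). The parameter is therefore regular algebraic and conjugate self-dual, so $\rho$ is tempered by Caraiani~\cite[Theorem~1.2]{Ca}.

We have $\alpha(\rho_v,\Omega_v'',\sigma_v)\ne0$ for all $v$. At the non-split places of $\Sigma$ this follows from the choice of $\mathcal N_v$, and elsewhere from Lemma~\ref{local periods}(3). By Theorem~\ref{main}, some function $\overline{\theta_{\Phi''}}\varphi'$, with $\Phi''\in\Omega''$ and $\varphi'\in\sigma$, is not orthogonal to $\rho$. It is then not orthogonal to $\mathcal A(\pi,\Omega')$, which means that $\mathcal P\not\equiv0$. \qed

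\subsection{Proof of Corollary~\ref{hasse}}
Necessity is clear. For sufficiency we must show that a non-zero local $\Hom$ space implies a non-zero local period. At split and unramified places this is Lemma~\ref{local periods}(3).

Suppose that $v$ is non-split, and that $G_v$ is compact or $\sigma_v$ is supercuspidal. The conjugate matrix coefficients of $\sigma_v$ then have compact support. If the $\Hom$ space is non-zero, one of them acts non-trivially on $\pi_v\otimes\Omega_v$, and this is the non-vanishing of the local period. If $\pi_v$ is supercuspidal, we interchange $\pi_v$ and $\sigma_v$ and conjugate $\Omega_v$.

At a holomorphic place, (H) shows that $\sigma_v$ is a direct summand of $\pi_v\otimes\Omega_v$. For suitable vectors, the local period is then the squared $L^2$-norm of a non-zero matrix coefficient of $\sigma_v$. \qed

\end{document}
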